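\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Ham}{Ham}

\begin{document}

\title{Middle dimensional symplectic rigidity through monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bustillo's coisotropic camel theorem for sub-quadratic Hamiltonian flows on $\C^n$. It yields a sharper statement, in which Viterbo's capacity $c$ replaces the displacement capacity $\gamma\geq c$ in the upper bound. We add hyperbolic quadratic forms to two Hamiltonians of the reduced space. This turns the geometric hypothesis into a pointwise inequality between functions, and the theorem follows from the monotonicity of min-max values.
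\end{abstract}

\section{Introduction}

Equip $\C^n$ with its standard symplectic form. By Gromov's theorem \cite{Gr}, a symplectic image of the ball $B^{2n}_r$ fits in the cylinder $B^2_R\times\C^{n-1}$ only when $r\leq R$. This rigidity is measured by symplectic capacities: monotone symplectic invariants of sets which scale like an area and take the value $\pi$ on the unit ball and the unit cylinder. We are concerned with the two capacities $c\leq\gamma$ that Viterbo built from generating functions \cite{Vi}.

The most direct analogues of Gromov's theorem in the dimensions between $2$ and $2n$ are false. Guth \cite{Gu} and Pelayo and V\~u Ng\d{o}c \cite{PV} showed that the intermediate capacities proposed by Hofer do not exist. Abbondandolo and Matveyev \cite{AM} showed that, for $1<k<n$, the projection to $\C^k$ of a symplectic image of the unit ball can have arbitrarily small volume. Bustillo \cite{Bu} found a statement that does hold. He replaced the ball by a coisotropic cylinder and the volume by a capacity, and he considered flows of \emph{sub-quadratic} Hamiltonians $K$, meaning that
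$$|\nabla K_t(x)|=o(|x|)\quad\text{as }|x|\to\infty,\text{ uniformly in }t.$$
Fix $1\leq k\leq n$, let $\Pi:\C^k\times\C^{n-k}\to\C^k$ be the projection, and put $W=\C^k\times i\R^{n-k}$. We prove his theorem in the following form.

\begin{thm}[Coisotropic camel theorem]\label{thm:main}
Let $\psi$ be the time-one map of a sub-quadratic Hamiltonian on $\C^n$. For a compact set $X\subset\C^k$, let
$$Y=\Pi\big(\psi(X\times\R^{n-k})\cap W\big)$$
be the symplectic reduction of $\psi(X\times\R^{n-k})$ by $W$. Then
$$c(X)\leq c(Y)\leq\gamma(Y).$$
\end{thm}

The bound $c(X)\leq\gamma(Y)$ is \cite[Theorem 1.1]{Bu}, where it is also applied to Hamiltonian PDEs. To our knowledge the bound $c(X)\leq c(Y)$ is new. It gives, for instance, $c\big(\Pi\psi(B^{2k}_r\times\R^{n-k})\big)\geq\pi r^2$.

Bustillo's proof develops Viterbo's treatment of the classical camel problem \cite[\S5]{Vi}. It introduces a capacity on $\C^k\times T^*\T^{n-k}$ attached to a cohomology class of intermediate degree, and compares it with $c(X)$ and with $\gamma(Y)$. These comparisons use reduction inequalities, Poincar\'e duality, the triangle inequality and a displacement argument for reduced generating functions. When $X$ is a ball or a product of circles and $Y$ lies in a symplectic cylinder, there are also proofs by holomorphic curves: see Opshtein \cite{Op}, and the work of Buhovsky and Opshtein reported in \cite{Bu}.

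We replace the auxiliary capacity and both comparisons by one elementary inequality. Write points of $\C^k\times\C^{n-k}$ as $(z,u+iv)$. Let $F$ be a Hamiltonian on $\C^k$ supported near $X$, and let $G\geq0$ be large near $Y$. Then
\begin{equation}\label{eq:idea}
F(z)+\epsilon|u|^2-\epsilon^{-1}|v|^2\ \leq\ \big(G(z)+\epsilon^{-1}|u|^2-\epsilon|v|^2\big)\circ\psi+o(1)
\end{equation}
as $\epsilon\to0$, once $\psi$ has been cut off to have compact support. Both quadratic forms are hyperbolic, and so are all their convex combinations. Their flows therefore have no closed orbit except the origin, and adding them does not affect spectral invariants. Since these invariants are monotone and unchanged by conjugation, the invariant of $F$ is at most that of $G$.

Section \ref{sec:proof} carries this out on an explicit finite dimensional function. The only theorem of symplectic topology used for $c(X)\leq c(Y)$ is the uniqueness of generating functions, which is already needed to define $c$. The inequality $c\leq\gamma$ is classical and does not involve $\psi$; Appendix \ref{app} recalls Viterbo's argument.

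The new ingredient is \eqref{eq:idea}, and the tools around it are known. Lemma \ref{lem:minmax} is a form of Viterbo's monotonicity argument \cite[\S4]{Vi}. Lemma \ref{lem:action} is Chaperon's method of broken orbits \cite{Ch}, with the midpoint formula found in Allais \cite[\S5]{Al}. Non-resonant quadratic behaviour at infinity is a classical hypothesis, see Conley and Zehnder \cite{CZ}. The cut-off in Lemma \ref{lem:cutoff} is Bustillo's. The closest relative of our Theorem \ref{thm:compact} is due to Humili\`ere, Leclercq and Seyfaddini \cite{HLS}. They show by Floer theory that a symplectic homeomorphism of a torus which preserves a standard coisotropic subtorus preserves the spectral invariants of the reduction.

\section{The coisotropic camel: an approach by monotonicity}\label{sec:proof}

We write $x=(z,w)\in\C^k\times\C^{n-k}$ and $w=u+iv$, and $\langle\cdot,\cdot\rangle$ is the Euclidean scalar product. Hamiltonians are smooth and defined for $t\in[0,1]$. The orbits of $H$ are the solutions of $\dot x=i\nabla H_t(x)$, and $\phi^H$ is the time-one map; the choice of sign has no effect on Theorem \ref{thm:main}. An orbit is \emph{closed} if $x(0)=x(1)$. We fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$ and $|\chi'|\leq2$.

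\subsection{Generating functions and hyperbolic families}

\paragraph{Viterbo's capacities.}
Let $S^{2k}=\C^k\cup\{\infty\}$ and let $E$ be a Euclidean space. A smooth function $S(y,\xi)$ on $S^{2k}\times E$ is \emph{quadratic at infinity} if it equals a non-degenerate quadratic form $P(\xi)$ outside a compact set. For $\Lambda$ large, the Thom isomorphism sends a non-zero $\alpha\in H^*(S^{2k})$ to a class $T\alpha\in H^*(S^{2k}\times E,\{S\leq-\Lambda\})$, and one puts
$$c(\alpha,S)=\inf\big\{\lambda\ :\ T\alpha\neq0\text{ in }H^*(\{S\leq\lambda\},\{S\leq-\Lambda\})\big\}.$$
Directly from the definition, this number is unchanged by linear changes of $\xi$ and by compactly supported isotopies of $S^{2k}\times E$. Moreover, if $S$ and $S'$ have the same form $P$ and $S\leq S'+\delta$, then $c(\alpha,S)\leq c(\alpha,S')+\delta$.

Let $\Ham^c(U)$ denote the group of time-one maps of Hamiltonians with compact support in $U$. For $\phi\in\Ham^c(\C^k)$, the Lagrangian submanifold
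\begin{equation}\label{eq:graph}
\Big\{\Big(\frac{z+\phi(z)}2,\ i\big(z-\phi(z)\big)\Big)\ :\ z\in\C^k\Big\}\subset\C^k\times\C^k=T^*\C^k
\end{equation}
extends by the zero section to $L_\phi\subset T^*S^{2k}$. A function $S$, quadratic at infinity, is a \emph{normalized generating function} of $\phi$ if $0$ is a regular value of $\partial_\xi S$, the map $(y,\xi)\mapsto(y,\partial_yS)$ is a diffeomorphism from $\{\partial_\xi S=0\}$ onto $L_\phi$, and $S$ vanishes at the point of $\{\partial_\xi S=0\}$ above $\infty$. By the uniqueness theorem of Viterbo and Th\'eret \cite{Vi,Th}, all such functions give the same value $c(\alpha,\phi):=c(\alpha,S)$.

Let $\mu$ be the orientation class of $S^{2k}$ and $\gamma(\phi)=c(\mu,\phi)-c(1,\phi)$. For $U\subset\C^k$ bounded and open,
\begin{align*}
c(U)&=\sup\{c(\mu,\phi):\phi\in\Ham^c(U)\},\\
\gamma(U)&=\inf\{\gamma(\phi):\phi\in\Ham^c(\C^k),\ \phi(U)\cap U=\emptyset\}.
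\end{align*}
Both extend to open sets by a supremum over bounded open subsets, and then to all sets by an infimum over open neighbourhoods.

\paragraph{Hyperbolic families.}
A smooth family $(H^s)_{s\in[0,1]}$ of Hamiltonians on $\C^n$ will be called \emph{hyperbolic} if
$$H^s_t(z,w)=a_s|u|^2-b_s|v|^2+h^s_t(z,w),\qquad a_s,b_s>0,$$
where $h^s_t$ vanishes for $|z|\geq r$ and has bounded first and second derivatives in $x$. The radius $r$ and the bounds are required to be independent of $s$ and $t$. The following monotonicity statement is proved in Section \ref{sec:prop}.

\begin{prop}\label{prop:mono}
Let $(H^s)$ be a hyperbolic family such that $h^0_t=F_t(z)$ and $h^1_t=G_t(z)$ do not depend on $w$, and let $\delta\geq0$. Suppose that
$$\int_0^1(\partial_sH^s_t)(x(t))\,dt\geq-\delta$$
for every $s$ and every closed orbit $x$ of $H^s$. Then $c(\mu,\phi^F)\leq c(\mu,\phi^G)+\delta$.
\end{prop}

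\subsection{Monotonicity and symplectic reduction}

We begin with compactly supported $\psi$, and with functions in place of sets.

\begin{thm}\label{thm:compact}
Let $\psi\in\Ham^c(\C^n)$, and let $F,G$ be compactly supported Hamiltonians on $\C^k$ such that, for all $t$,
$$F_t(\Pi x)\leq G_t(\Pi\psi(x))\quad\text{whenever }x\in\C^k\times\R^{n-k}\text{ and }\psi(x)\in W.$$
Then $c(\mu,\phi^F)\leq c(\mu,\phi^G)$.
\end{thm}

\begin{proof}
Fix $\delta>0$ and put
$$H^0_t=F_t(z)+\epsilon|u|^2-\epsilon^{-1}|v|^2,\qquad H^1_t=G_t(z)+\epsilon^{-1}|u|^2-\epsilon|v|^2.$$
We claim that for small $\epsilon>0$,
\begin{equation}\label{eq:key}
H^1_t\circ\psi-H^0_t\geq-\delta\quad\text{on }[0,1]\times\C^n.
\end{equation}
Write $\psi(x)=(z',u'+iv')$ and set
$$\Delta=G_t(z')-F_t(z),\qquad p=|v|^2+|u'|^2,\qquad M=\max|\psi(x)-x|.$$
The hypothesis says that $\Delta\geq0$ wherever $p=0$. Since $|u|^2+|v'|^2\leq2p+4M^2$, we have
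$$H^1_t\circ\psi-H^0_t=\Delta+\epsilon^{-1}p-\epsilon(|u|^2+|v'|^2)\geq\Delta+(\epsilon^{-1}-2\epsilon)p-4M^2\epsilon.$$
The set of $(t,x)$ with $\Delta\leq-\delta/2$ and $p\leq1$ is compact, because the first condition bounds $z$ and the second bounds $w$. As $p$ does not vanish on this set, $p$ has a positive lower bound on $\{\Delta\leq-\delta/2\}$. Since $\Delta$ is bounded, \eqref{eq:key} follows.

Let $\psi_s$ be the flow of a compactly supported Hamiltonian $K$ with $\psi_1=\psi$. Join $H^0$ to $H^1$ by
$$H^s_t=\big((1-s)H^0_t+s\,H^1_t\circ\psi\big)\circ\psi_s^{-1}.$$
Outside a fixed ball this equals $(1-s)H^0_t+sH^1_t$, so the family is hyperbolic. Its derivative is
$$\partial_sH^s_t=(H^1_t\circ\psi-H^0_t)\circ\psi_s^{-1}-\langle\nabla H^s_t,i\nabla K_s\rangle\ \geq\ -\delta+\langle\nabla K_s,i\nabla H^s_t\rangle.$$
Along an orbit $x$ of $H^s$ the last term is $\frac d{dt}K_s(x(t))$, whose integral vanishes if $x$ is closed. Proposition \ref{prop:mono} gives $c(\mu,\phi^F)\leq c(\mu,\phi^G)+\delta$, and $\delta$ was arbitrary.
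\end{proof}

\subsection{Proof of Proposition \ref{prop:mono}}\label{sec:prop}

The first lemma says that the variation of a min-max value is controlled at the critical points. The second provides a function whose critical points are the closed orbits.

\begin{lem}\label{lem:minmax}
Let $(S^s)_{s\in[0,1]}$ be a smooth family of functions on $S^{2k}\times E$, equal to non-degenerate quadratic forms $P^s(\xi)$ outside a fixed compact set, and let $\delta\geq0$. If $\partial_sS^s\geq-\delta$ at every critical point of every $S^s$, then $c(\mu,S^0)\leq c(\mu,S^1)+\delta$.
\end{lem}

\begin{proof}
A linear change of $\xi$, smooth in $s$, makes $P^s$ independent of $s$, and it does not alter $\partial_sS^s$ at critical points. So we may assume that $\partial_sS^s$ is supported in a fixed compact set. Let $\eta\geq0$ be a smooth compactly supported function equal to $1$ on that set, and let $\delta'>\delta$. The set of $(s,y,\xi)$ where $\partial_sS^s\leq-\delta'$ is compact and $\nabla S^s$ does not vanish on it. Hence, for a large constant $C$,
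$$\partial_sS^s+C\eta\,|\nabla S^s|^2\geq-\delta'\quad\text{everywhere}.$$
This says that the flow $\theta_s$ of $C\eta\nabla S^s$ satisfies $\partial_s(S^s\circ\theta_s)\geq-\delta'$. Thus $S^0\leq S^1\circ\theta_1+\delta'$, and $c(\mu,S^0)\leq c(\mu,S^1)+\delta'$.
\end{proof}

\begin{lem}\label{lem:action}
Let $(H^s)$ be a hyperbolic family. There is a smooth family of functions $S^s$ on some $S^{2k}\times E$, equal to non-degenerate quadratic forms $P^s(\xi)$ outside a fixed compact subset of $\C^k\times E$, such that:
\begin{enumerate}[(a)]
\item at each critical point of $S^s$ in $\C^k\times E$ we have $\partial_sS^s=\int_0^1(\partial_sH^s_t)(x(t))\,dt$ for some closed orbit $x$ of $H^s$;
\item if $h^s_t=F_t(z)$ for some $s$, then $S^s$ is a normalized generating function of $\phi^F$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop $s$ from the notation. Everything below is smooth in $s$, and all bounds are uniform in $s$.

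\smallskip\noindent\emph{Short orbits.}
Divide $[0,1]$ into an odd number $N$ of equal intervals $I_1,\dots,I_N$, and let $\phi_j$ be the flow of $H$ across $I_j$. The Hessian of $H$ is bounded, so we can take $N$ large enough that $\|D\phi_j-\id\|\leq1$. Then $\frac12(\id+\phi_j)$ is a diffeomorphism. In other words, each $m\in\C^n$ is the midpoint of the initial and final points $x^-,x^+$ of a unique orbit $x:I_j\to\C^n$. Put
$$f_j(m)=\int_{I_j}\Big(H_t(x)+\tfrac12\langle x-m,i\dot x\rangle\Big)dt.$$
When $m$ and $s$ vary, an integration by parts gives
$$df_j=\langle i(x^--x^+),dm\rangle+\Big(\int_{I_j}\partial_sH_t(x)\,dt\Big)ds+\int_{I_j}\langle\nabla H_t(x)+i\dot x,\,dx\rangle\,dt.$$
The last integral vanishes because $x$ is an orbit, so
\begin{equation}\label{eq:short}
\nabla f_j(m)=2i(x^--m)=2i(m-x^+),\qquad\partial_sf_j(m)=\int_{I_j}\partial_sH_t(x)\,dt.
\end{equation}

\smallskip\noindent\emph{Broken orbits.}
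For $\zeta\in(\C^n)^N$, with indices modulo $N$, put $m_j=\frac12(\zeta_j+\zeta_{j+1})$ and
$$\cA(\zeta)=\sum_{j=1}^N\Big(f_j(m_j)+\tfrac12\langle\zeta_j,i\zeta_{j+1}\rangle\Big).$$
As $N$ is odd, the map $\zeta\mapsto(m_j)$ is invertible, with $\zeta_1=m_1-m_2+\dots+m_N$. So $\zeta$ amounts to a free choice of one orbit on each $I_j$. Call its ends $x_j^\pm$. By \eqref{eq:short},
$$\partial_{\zeta_j}\cA=\tfrac12\nabla f_j(m_j)+\tfrac12\nabla f_{j-1}(m_{j-1})+i(m_j-m_{j-1})=i(x_j^--x_{j-1}^+).$$
Introduce coordinates $(y,\xi)\in\C^k\times E$ by
$$\zeta_j=(y,0)+\xi_j,\qquad E=\{\xi\in(\C^n)^N:\Pi\xi_1=0\}.$$
Then $\partial_\xi\cA=0$ means exactly that the pieces join into one orbit $x=(z,w)$ on $[0,1]$ with $w(0)=w(1)$. At such a point the alternating sum for $\zeta_1$ telescopes, and we get
\begin{equation}\label{eq:crit}
y=\frac{z(0)+z(1)}2,\qquad\partial_y\cA=i\big(z(0)-z(1)\big),\qquad\partial_s\cA=\int_0^1\partial_sH_t(x)\,dt.
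\end{equation}
In particular $\cA$ has property (a).

Suppose that $h_t=F_t(z)$. Then $z$ follows the flow of $F$, while $\dot u=2bv$ and $\dot v=2au$. The time-one map $B$ of this linear system has eigenvalues $e^{\pm2\sqrt{ab}}\neq1$. In the coordinates $x_1^-,\dots,x_N^-$, the system $\partial_\xi\cA=0$ consists of the equations $x_{j+1}^-=\phi_j(x_j^-)$ for $j<N$ and, after substituting these, $(B-\id)w(0)=0$. It is therefore regular, and its solutions are parametrized by $z(0)\in\C^k$. By \eqref{eq:crit}, $(y,\partial_y\cA)$ maps them diffeomorphically onto the submanifold \eqref{eq:graph} for $\phi=\phi^F$.

\smallskip\noindent\emph{Behaviour at infinity.}
Let $g$ and $P$ be the functions $f_j$ and $\cA$ obtained when $h$ is replaced by $0$. Then $g(m)$ is a quadratic form in the $w$-component of $m$. The sum $\sum\langle\zeta_j,i\zeta_{j+1}\rangle$ does not depend on $y$, so $P$ is a quadratic form in $\xi$ alone. It is non-degenerate, since we have just seen that $0$ is a regular value of $\partial_\xi P$.

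We have $f_j(m)=g(m)$ when $|\Pi m|\geq r$. Also, as $\nabla h$ is bounded, $\frac12(\id+\phi_j)$ differs by a bounded map from the linear isomorphism obtained for $h=0$. The same then holds for their inverses $m\mapsto x^-$, so $\nabla(f_j-g)$ is bounded by \eqref{eq:short}. Consequently
$$\beta=\cA-P=\sum_j(f_j-g)(m_j)$$
has bounded gradient and vanishes for $|y|\geq r+|\xi|$. In particular $\beta(y,0)$ is bounded, and $|\beta|\leq C(1+|\xi|)$. Define
$$S=P(\xi)+\chi(|\xi|/R)\,\beta(y,\xi).$$
The $\xi$-gradients of $\beta$ and of $\chi(|\xi|/R)\beta$ are bounded independently of $R\geq1$, whereas $|\nabla P(\xi)|\geq\kappa|\xi|$ for some $\kappa>0$. So for large $R$ all zeros of $\partial_\xi\cA$ and of $\partial_\xi S$ lie in $\{|\xi|<R\}$, where $S=\cA$. Finally $S=P$ outside $\{|\xi|\leq2R,\ |y|\leq r+2R\}$. Hence $S$ extends to $S^{2k}\times E$ with $S(\infty,\xi)=P(\xi)$, and it satisfies (a) and (b).
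\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
Take $S^s$ from Lemma \ref{lem:action}. By (a), $\partial_sS^s\geq-\delta$ at the critical points in $\C^k\times E$. The only other critical point is $(\infty,0)$, where $\partial_sS^s=0$. Property (b) and Lemma \ref{lem:minmax} give
$$c(\mu,\phi^F)=c(\mu,S^0)\leq c(\mu,S^1)+\delta=c(\mu,\phi^G)+\delta.$$
\end{proof}

\subsection{Passage to the sub-quadratic case}

Let $\psi=\phi^K$ and $X$ be as in Theorem \ref{thm:main}. Choose a closed ball $D=\{|z|\leq\rho\}\subset\C^k$ with $X$ in its interior. For a diffeomorphism $\varphi$ of $\C^n$, put
$$\cC(\varphi)=\{x\in D\times\R^{n-k}:\varphi(x)\in W\}.$$
The next lemma follows the cut-off argument of \cite{Bu}.

\begin{lem}\label{lem:cutoff}
The set $\cC(\psi)$ is compact. There is $\tilde\psi\in\Ham^c(\C^n)$ such that $\cC(\tilde\psi)=\cC(\psi)$ and $\tilde\psi=\psi$ on this set.
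\end{lem}

\begin{proof}
We may assume $K_t(0)=0$. Choose $A>0$ with $|\nabla K_t(x)|\leq(A+|x|)/15$, so that $|K_t(x)|\leq|x|(A+|x|)/15$. For every $R>0$, the Hamiltonian $\tilde K=\chi(|x|/R)K$ then satisfies $|\nabla\tilde K_t(x)|\leq(A+|x|)/3$. By Gronwall's lemma, every orbit of $K$ or of $\tilde K$ obeys
$$|x(t)-x(0)|\leq(e^{1/3}-1)(A+|x(0)|)\leq\tfrac12(A+|x(0)|),\qquad t\in[0,1].$$
If the orbit goes from $D\times\R^{n-k}$ to $W$, then $v(0)=u(1)=0$, so $|x(0)|\leq\rho+|x(1)-x(0)|$. It follows that $|x(0)|\leq2\rho+A$, and that $|x(t)|\leq3\rho+2A$ for all $t$. For $R>3\rho+2A$, the two Hamiltonians therefore have the same orbits from $D\times\R^{n-k}$ to $W$, and we take $\tilde\psi=\phi^{\tilde K}$. The set $\cC(\psi)$ is closed, and we have shown that it is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $Z\subset D$ put $Z'=\{\Pi\psi(x):x\in\cC(\psi),\ \Pi x\in Z\}$. This set is compact when $Z$ is, and $X'=Y$. Let $V$ be a bounded open neighbourhood of $Y$. The set $\{\Pi x:x\in\cC(\psi),\ \Pi\psi(x)\notin V\}$ is compact and disjoint from $X$. Its complement $U$ in the interior of $D$ is thus an open neighbourhood of $X$ with $U'\subset V$.

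Let $F$ be a Hamiltonian supported in a compact set $Z\subset U$. Choose $G\geq0$, compactly supported in $V$, with $G\geq\max F$ on $Z'$. Suppose that $x\in\C^k\times\R^{n-k}$ and $\tilde\psi(x)\in W$. If $\Pi x\notin Z$, then $F_t(\Pi x)=0$. If $\Pi x\in Z$, then $\Pi\tilde\psi(x)\in Z'$ by Lemma \ref{lem:cutoff}. In both cases $F_t(\Pi x)\leq G(\Pi\tilde\psi(x))$, so Theorem \ref{thm:compact} applied to $\tilde\psi$ gives
$$c(\mu,\phi^F)\leq c(\mu,\phi^G)\leq c(V).$$
Taking the supremum over $F$ we obtain $c(X)\leq c(U)\leq c(V)$, and taking the infimum over $V$ we obtain $c(X)\leq c(Y)$. Viterbo's inequality $c\leq\gamma$ completes the proof.
\end{proof}

\appendix
\section{The comparison of the two capacities}\label{app}

For the reader's convenience we recall how $c\leq\gamma$ is obtained in \cite[\S4]{Vi}. It is shown there that, on $\Ham^c(\C^k)$, the number $c(\mu,\phi)$ varies continuously along compactly supported Hamiltonian isotopies, that it belongs to the set of actions of fixed points of $\phi$, which has measure zero, and that
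$$c(\mu,\phi\phi')\leq c(\mu,\phi)+c(\mu,\phi'),\qquad c(\mu,\phi^{-1})=-c(1,\phi).$$
Let $\phi$ displace a bounded open set $U$, and let $\varphi_t$ be the flow of a Hamiltonian with compact support in $U$. The fixed points of $\phi\varphi_t$ lie outside $U$, so they are those of $\phi$, with the same actions. Hence $c(\mu,\phi\varphi_t)$ is constant in $t$, and
$$c(\mu,\varphi_1)\leq c(\mu,\phi^{-1})+c(\mu,\phi\varphi_1)=-c(1,\phi)+c(\mu,\phi)=\gamma(\phi).$$
Thus $c(U)\leq\gamma(U)$, and the definitions extend the inequality to all subsets of $\C^k$.

\end{document}
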